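\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Chaotic canard explosion in planar fractional equations with multiple timescales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}
We prove that the canard explosion of a planar slow-fast system becomes chaotic when the time derivative is replaced by a Caputo derivative of order slightly less than one. For an open set of parameters, there are solutions in which small oscillations alternate with blocks of relaxation oscillations, and the lengths of the blocks can be prescribed freely in a given finite range. The result applies to the fractional FitzHugh--Nagumo and van der Pol systems. It proves the conjecture of Abdelouahab, Lozi and Chen that chaos can occur in two-dimensional autonomous fractional systems of order close to one.

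\bigskip
\hrule
\tableofcontents
\bigskip
\hrule

\section*{Introduction}

Fractional derivatives model processes whose memory decays as a power of time, such as viscoelastic relaxation or the adaptation of cortical neurons~\cite{lundstrom}. The future of a fractional equation depends on its whole past, so it is not clear how many variables are needed for complex behavior. For orders $0<\alpha<1$, solutions of a scalar autonomous equation are monotone~\cite{feng}. With three variables, chaos has long been seen in simulations~\cite{hartley,grigorenko}. This paper is about the remaining case of two variables, where for $\alpha=1$ chaos is excluded by the Poincar\'e--Bendixson theorem.

Canard explosions are a natural place to look. In a planar slow-fast system, small cycles grow into relaxation cycles while a parameter crosses an exponentially short interval~\cite{benoit,krupa-szmolyan}. The intermediate cycles follow a repelling branch of the critical manifold and are extremely sensitive to perturbations. With a third variable or a periodic forcing, this sensitivity produces mixed-mode oscillations~\cite{desroches} and horseshoes~\cite{gwy,haiduc}. A short delay, on the other hand, can be treated by reduction to a planar ordinary differential equation~\cite{campbell}, which leaves no room for either.

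The canard explosion of the fractional FitzHugh--Nagumo system was explored numerically by Abdelouahab, Lozi and Chen~\cite{alc}. They found mixed-mode oscillations, and conjectured that chaos can occur in a two-dimensional autonomous fractional system with order close to one. The rigorous results that we know for such systems concern the stability of equilibria~\cite{brandibur} and the absence of exactly periodic solutions~\cite{tavazoei,kaslik}. We know of no earlier proof of chaos, or of sustained mixed-mode oscillations, for a planar system of order less than one.

Here we prove both, for a general class of systems with an S-shaped critical manifold, when $1-\alpha$ lies between two powers of the timescale ratio. We show that the side on which a solution leaves the canard point is decided by one weighted integral of its past. A small oscillation lowers this integral, and each relaxation oscillation restores part of the loss. The size of a small oscillation therefore sets the number of relaxation oscillations before the next one, and a shooting argument in the style of~\cite{hastings} allows us to choose this number at every step.

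Section~\ref{sec:theory} develops the general theory and proves the main theorem. Section~\ref{sec:fhn} applies it to the fractional FitzHugh--Nagumo system. Two classical constructions are adapted in the appendices: the formal canard in appendix~\ref{app:formal}, and the description of the relaxation phases in appendix~\ref{app:relax}.

\section{General Theory}\label{sec:theory}

For $0<\alpha<1$ let $I^\alpha g(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}g(s)\,ds$. The Caputo equation $D^\alpha z=g$ means $z=z(0)+I^\alpha g$. We use three standard facts~\cite{diethelm}. First, $I^{1-\alpha}I^\alpha g(t)=\int_0^tg$. Second,
\begin{equation}\label{eq:holder}
|I^\alpha g(t)-I^\alpha g(t')|\le \frac{2\|g\|_\infty}{\Gamma(1+\alpha)}\,|t-t'|^\alpha .
\end{equation}
Third, a Caputo system with a bounded, globally Lipschitz right-hand side has a unique global solution for each initial value, and this solution depends continuously on the initial value, uniformly on compact time intervals.

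We consider the system
\begin{equation}\label{eq:main}
\eps D^\alpha x=y-F(x),\qquad D^\alpha y=a-G(x,y),
\end{equation}
where $F$ and $G$ are $C^\infty$, under the following hypotheses.

\smallskip
\noindent\textbf{(H1)} $F(0)=0$ and $F(x)\to\pm\infty$ as $x\to\pm\infty$. The derivative $F'$ has exactly two zeros, $x_M<0$ and $0$, and both are simple.

\smallskip
\noindent\textbf{(H2)} $G(0,0)=0$, $G_x(0,0)>0$, and $x\,G(x,F(x))>0$ for $x\neq0$.

\smallskip
The critical manifold $y=F(x)$ has attracting branches $S_-$ (for $x<x_M$) and $S_+$ (for $x>0$), and a repelling branch $S_r$ between them. Put $y_M=F(x_M)$, and define $x_-<x_M$ and $x_+>0$ by $F(x_-)=0$ and $F(x_+)=y_M$. By the \emph{reduced flow} we mean the flow $y'=-G(x,y)$ on the critical manifold. It climbs $S_-$. For $x>x_M$ it reads
\[
x'=v_0(x):=-G(x,F(x))/F'(x),
\]
and $v_0$ is smooth and negative, including at $x=0$. The origin is thus a canard point.

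\subsection{Singular cycles and their memory}\label{sec:singular}

We use two kinds of singular cycles, both starting and ending at the origin. Their horizontal jumps take no time.

The \emph{large cycle} $L$ jumps to $(x_-,0)$, climbs $S_-$, jumps from the fold to $(x_+,y_M)$ and descends $S_+$. Let $T$ be its duration and $T_1$ the duration of the descent. Let $\lambda(\sigma)$ be its height $y$ at $\sigma$ time units before its end, with $\lambda=0$ for $\sigma>T$. On $[0,T_1]$ the function $\lambda$ is increasing and $\lambda(\sigma)\asymp\sigma^2$. For small $\xi\ge0$ we write $L_\xi$ for the large cycle started from $(x_-,\xi)$.

The \emph{small cycle} $s_h$ follows $S_r$ for a time $h$, up to a point of abscissa $x_h<0$, then jumps to $S_+$ and descends. Its duration satisfies $\ell(h)\sim2h$ as $h\to0$. Its height $\rho_h(\sigma)$ at $\sigma$ time units before its end equals $\lambda(\sigma)$ for $\sigma\le\ell(h)-h$, and is at most $\lambda(\sigma)$ for $\sigma\le\ell(h)$. We only use sizes $h\le H$. The constant $H$ is taken so small that $\frac32h\le\ell(h)\le3h<\min(1,T_1/2)$, that $F(x_H)<y_M/2$, and that $x_{2H}>x_M/2$.

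A \emph{history} is a finite word, read from left to right, made of $L_\xi$ with $0\le\xi\le\xi_0$ followed by letters $L$ and $s_h$, with no two small cycles adjacent. We identify it with the function $\eta(\sigma)$ giving the height $\sigma$ time units before the end of the word. Before the beginning of the word we set $\eta=\xi$. The \emph{memory} of $\eta$ is
\[
\Phi(\eta)=\int_0^\infty\frac{\eta(\sigma)}{\sigma^2}\,d\sigma .
\]
It depends continuously on $\xi$ and on the sizes of the small cycles. Let $\Phi_*$ be the same integral for an infinite repetition of $L$.

\begin{lemma}\label{lem:memory}
If $H$ and $\xi_0$ are small, there are $c_0,C_0>0$ such that the following holds for every history $\eta$ ending with a large cycle, every $h\in(0,H]$ and every $k\ge1$.
\begin{enumerate}
\item[(i)] $\Phi(\eta L)-\Phi(\eta)\ge c_0(\Phi_*-\Phi(\eta))^3>0$, and $\Phi(\eta L^i)\to\Phi_*$ as $i\to\infty$.
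\item[(ii)] $\Phi(\eta s_hL^k)\le\Phi_*-c_0h/k^2$.
\item[(iii)] $\Phi(\eta s_hL)\ge\Phi(\eta L)-C_0h$.
\item[(iv)] $\Phi(\eta s_h)\le\Phi(\eta)-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the large cycles of $\eta$ backwards by $j=1,\dots,n$, so that $L_\xi$ is the $n$-th. Let $h_j$ be the size of the small cycle just before the $j$-th, with $h_j=0$ if there is none. The $j$-th large cycle ends $\sigma_j$ time units before the end of $\eta$, where $\sigma_1=0$ and $\sigma_{j+1}=\sigma_j+T+\ell(h_j)$. In particular $\sigma_j+T\asymp j$. Put
\[
P(u)=\int_0^T\frac{\lambda(\sigma)\,d\sigma}{(u+\sigma)^2},\quad
R_j(u)=\int_0^{\ell(h_j)}\frac{\rho_{h_j}(\sigma)\,d\sigma}{(u+\sigma)^2},\quad
Q(u)=\int_{T_1}^\infty\frac{(\xi-\lambda(\sigma))_+\,d\sigma}{(u+\sigma)^2}.
\]
Then $\Phi(\eta)=\sum_{j\le n}P(\sigma_j)+\sum_{j<n}R_j(\sigma_j+T)+Q(\sigma_n)$. Appending $L$ adds $T$ to every argument and adds a term $P(0)$. Hence
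\begin{align*}
\Phi(\eta L)-\Phi(\eta)={}&\sum_{j<n}\big[P(\sigma_j+T)-P(\sigma_{j+1})\big]+P(\sigma_n+T)\\
&-\sum_{j<n}\big[R_j(\sigma_j+T)-R_j(\sigma_j+2T)\big]-\big[Q(\sigma_n)-Q(\sigma_n+T)\big].
\end{align*}
For $u\ge T$ we have $P(u)\asymp u^{-2}$ and $-P'(u)\asymp u^{-3}$. The terms of the first line are therefore comparable to $h_j/j^3$ and $1/n^2$. The brackets of the second line are nonnegative and at most $Ch_j^3/j^3$ and $C\xi/n^2$. For small $H$ and $\xi_0$ this gives
\[
\Phi(\eta L)-\Phi(\eta)\asymp E:=\frac1{n^2}+\sum_{j<n}\frac{h_j}{j^3}.
\]
Since $\eta$ is bounded, $\Phi(\eta L^i)=\Phi_*+O(1/i)$. Summing the last estimate over the histories $\eta L^i$, $i\ge0$, we obtain
\begin{equation}\label{eq:deficit}
\Phi_*-\Phi(\eta)\asymp\frac1n+\sum_{j<n}\frac{h_j}{j^2}.
\end{equation}
Applied to $\eta s_hL^k$, this gives (ii). By H\"older's inequality,
\[
\sum h_jj^{-2}\le\Big(\sum h_jj^{-3}\Big)^{1/3}\Big(\sum h_jj^{-3/2}\Big)^{2/3}.
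\]
So the right-hand side of \eqref{eq:deficit} is at most $CE^{1/3}$, which gives (i).

Write $\ell=\ell(h)$. Inserting $s_h$ before a final $L$ adds a nonnegative term and moves $\eta$ back by $\ell$. As $\eta\le y_M$, the loss is at most $y_M\ell/T^2$. This is (iii).

For (iv), the small cycle contributes at most $\int_0^\ell\lambda(\sigma)\sigma^{-2}d\sigma\le C\ell$. Moving $\eta$ back by $\ell$ removes at least
\[
\int_\ell^{T_1}\lambda(\sigma)\Big(\frac1{\sigma^2}-\frac1{(\sigma+\ell)^2}\Big)d\sigma
\ge\int_\ell^{T_1}\lambda(\sigma)\frac{\ell}{2\sigma^3}\,d\sigma\ge c\,\ell\log\frac{T_1}{\ell}.
\]
For small $H$ the loss exceeds the gain by at least $h$.
\end{proof}

We now fix integers $K\ge2$ and $N\ge6$, and choose the remaining constants. The memory of $\eta_n(\xi):=L_\xi L^{n-1}$ is strictly increasing in $\xi$, and tends to $\Phi_*$ from below as $n\to\infty$. Choose $n_0$ so large that
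\[
\varphi:=\Phi(\eta_{n_0}(\xi_0/2))\quad\text{satisfies}\quad \mu:=\Phi_*-\varphi\le\frac{c_0H}{2K^2}.
\]
Put $\Delta=c_0(\mu/2)^3$. Choose $h_0\in(0,H)$ with $C_0h_0\le\Delta/2$, and put $r=h_0/5$. Finally, choose $m>0$ such that
\begin{equation}\label{eq:m}
m\le\min\Big(\frac\Delta4,\frac\mu2,\frac{h_0}2\Big),\qquad
\Phi(\eta_{n_0}(0))\le\varphi-m,\qquad\Phi(\eta_{n_0}(\xi_0))\ge\varphi+m .
\end{equation}
By Lemma~\ref{lem:memory}(i), every history ending with a large cycle satisfies
\begin{equation}\label{eq:gap}
\Phi(\eta)\le\varphi+m\quad\Longrightarrow\quad\Phi(\eta L)\ge\Phi(\eta)+\Delta .
\end{equation}

\subsection{Reduction to a forced ordinary differential equation}

From now on $\delta=1-\alpha$, $|a|\le1$, $\eps$ is small and
\begin{equation}\label{eq:regime}
\eps^N\le\delta\le\eps^6 .
\end{equation}
Constants may depend on $F,G,K,N$. The symbol $o(1)$ denotes a quantity bounded by a function of $\eps$ alone that tends to $0$ with $\eps$. All estimates are thus uniform in time and in the past of the solution.

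Fix a rectangle $\mathcal B$ containing $L$ in its interior. We modify the right-hand sides of \eqref{eq:main} outside $\mathcal B$ to make them bounded and globally Lipschitz. The solutions that we construct will stay in $\mathcal B$.

We extend solutions by their initial values to $t<0$. For $z=x$ or $z=y$, define
\begin{gather*}
\tilde z(t)=\delta r^{-\delta}\int_0^r\sigma^{\delta-1}z(t-\sigma)\,d\sigma,\qquad
U[z](t)=r^{-\delta}\int_0^r\sigma^{\delta-1}\big(z(t)-z(t-\sigma)\big)d\sigma,\\
M[z](t)=\alpha r^{-\delta}\int_r^\infty\sigma^{\delta-2}\big(z(t-\sigma)-z(t-r)\big)d\sigma .
\end{gather*}
The function $\tilde z$ is an average of $z$ over the recent past, and $z=\tilde z+\delta U[z]$. We write $X=\tilde x$, $Y=\tilde y$, and
\[
\kappa=\frac{\Gamma(1+\delta)r^{-\delta}-1}{\delta}=\kappa_0+O(\delta),\qquad\kappa_0=\Gamma'(1)-\log r .
\]

\begin{lemma}\label{lem:ode}
The functions $X$ and $Y$ are $C^1$ for $t>0$. As long as the solution has stayed in $\mathcal B$,
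\begin{equation}\label{eq:ode}
\eps X'=Y-F(X)+\delta p,\qquad Y'=a-G(X,Y)+\delta q,
\end{equation}
where
\begin{align*}
p&=\kappa\,(y-F(x))+U[y]-\delta^{-1}\big(F(x)-F(X)\big)+\eps M[x],\\
q&=\kappa\,(a-G(x,y))-\delta^{-1}\big(G(x,y)-G(X,Y)\big)+M[y].
\end{align*}
Moreover $p$ and $q$ are $O(1/\eps)$, $x-X=O(\delta/\eps)$ and $y-Y=O(\delta)$.
\end{lemma}

\begin{proof}
Let $D^\alpha z=g$. Applying $I^\delta$ to $z-z(0)=I^\alpha g$, and splitting the integral at $\sigma=r$, gives
\[
\int_0^tg=\frac{r^\delta}{\Gamma(1+\delta)}\big(\tilde z(t)-z(0)\big)
+\frac1{\Gamma(\delta)}\int_{-\infty}^{t-r}(t-u)^{\delta-1}\big(z(u)-z(0)\big)du .
\]
The last term is $C^1$. Since $\alpha\int_r^\infty\sigma^{\delta-2}d\sigma=r^{\delta-1}$, its derivative is $-r^\delta M[z]/\Gamma(\delta)$. Thus $\tilde z'=(1+\delta\kappa)g+\delta M[z]$, and rearranging gives \eqref{eq:ode}. By \eqref{eq:holder},
\begin{equation}\label{eq:holder2}
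|x(t)-x(t-\sigma)|\le C\eps^{-1}\sigma^\alpha,\qquad|y(t)-y(t-\sigma)|\le C\sigma^\alpha .
\end{equation}
So $U[x]=O(1/\eps)$ and $U[y]=O(1)$. The terms $M[x]$ and $M[y]$ are bounded because the past lies in $\mathcal B$.
\end{proof}

\subsection{Passage near the canard point}

Let $\mathcal I=[x_M/2,\,x_++1]$. Appendix~\ref{app:formal} provides a smooth function $v=v_0+O(\eps)$ on $\mathcal I$ and a number $a^\eps=O(\eps)$, both polynomial in $\eps$, such that $Y^\eps=F+\eps v$ satisfies
\begin{equation}\label{eq:formal}
(Y^\eps)'\,v=a^\eps-G(x,Y^\eps)+O(\eps^{N+1})\quad\text{on }\mathcal I .
\end{equation}

For $X\in\mathcal I$, let $X_\sigma$ be the point from which the reduced flow reaches $X$ in time $\sigma$. It is defined for $\sigma\le r$, provided that $H$ was chosen small enough. We introduce the smooth functions
\begin{gather*}
u_1(X)=\int_0^r\frac{X-X_\sigma}{\sigma}\,d\sigma,\qquad u_2(X)=\int_0^r\frac{F(X)-F(X_\sigma)}{\sigma}\,d\sigma,\\
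p_0=u_2-F'u_1,\qquad q_0=-\kappa_0G-G_xu_1-G_yu_2,\qquad A=q_0+G_yp_0+p_0'v_0,
\end{gather*}
where $G$ and its derivatives are evaluated at $(X,F(X))$. None of them depends on $\eps$, $\delta$ or $a$. We restrict the parameter $a$ to the interval
\begin{equation}\label{eq:window}
|a-a_*|\le\frac{m\delta}4,\qquad
a_*:=a^\eps-\delta\Big(\varphi+A(0)-\frac{\lambda(r)}r-\int_0^r\frac{\lambda(\sigma)}{\sigma^2}\,d\sigma\Big).
\end{equation}
The deviation from the canard is measured by
\[
w=Y-Y^\eps(X)+\delta p_0(X),
\]
and the \emph{tube} is the set where $X\in\mathcal I$ and $|w|\le\eps^3$.

\begin{lemma}\label{lem:w}
Suppose that the solution has stayed in $\mathcal B$ up to time $t$, and that $X(t)\in\mathcal I$. Then
\begin{equation}\label{eq:w}
X'=v(X)+\frac w\eps+O(\eps^4),\qquad w'=-\frac\Lambda\eps\,w+f,
\end{equation}
where $\Lambda=F'(X)+O(\eps)$ and $f=O(\delta/\eps^2)=O(\eps^4)$. If the solution has been in the tube during $[t-r,t]$, then
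\begin{equation}\label{eq:f}
\frac f\delta=\frac{a-a^\eps}\delta+A(X)+M[y]+O(|X|+\eps).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, $X'=v+\big(w+\delta(p-p_0)\big)/\eps$. Write
\[
G(X,Y)=G(X,Y^\eps(X))+\beta\,(w-\delta p_0),
\]
where $\beta$ is a mean value of $G_y$. Put $B=(Y^\eps-\delta p_0)'(X)=F'(X)+O(\eps)$. Then $w'=Y'-BX'$, and \eqref{eq:formal} gives \eqref{eq:w} with $\Lambda=B+\eps\beta$ and
\begin{equation}\label{eq:fexact}
f=a-a^\eps+\delta\,(q+\beta p_0+p_0'v)-\delta B\,\frac{p-p_0}\eps+O(\eps^{N+1}).
\end{equation}
The first bound on $f$ follows from Lemma~\ref{lem:ode}, \eqref{eq:regime} and \eqref{eq:window}.

In the tube we have $X'=v_0(X)+O(\eps)$ and $Y=F(X)+\eps v(X)+O(\eps^3)$. Writing $X=X(t)$, we get, for $0\le\sigma\le r$,
\begin{align*}
x(t)-x(t-\sigma)&=X-X_\sigma+O(\eps\sigma+\eps^3),\\
y(t)-y(t-\sigma)&=F(X)-F(X_\sigma)+O(\eps\sigma+\eps^3).
\end{align*}
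In the integrals defining $U$, we use these estimates for $\sigma\ge\eps^2$, where $(\sigma/r)^\delta=1+O(\delta\log(1/\eps))$. For $\sigma\le\eps^2$ the integrands are $O(1/\eps)$, by \eqref{eq:holder2}. Hence
\[
U[x]=u_1(X)+O(\eps),\qquad U[y]=u_2(X)+O(\eps).
\]
Since also $y-F(x)=O(\eps)$ and $a=O(\eps)$, Lemma~\ref{lem:ode} gives $p=p_0(X)+O(\eps)$ and $q=q_0(X)+M[y]+O(\eps)$. Finally $\beta=G_y(X,F(X))+O(\eps)$ and $B=O(|X|+\eps)$. Substituting in \eqref{eq:fexact} proves \eqref{eq:f}.
\end{proof}

A \emph{passage} is a time $t_0$ such that $X(t_0)=0$, and such that $X\in\mathcal I$ and $|w|\le\eps^{7/2}$ during $[t_0-2r,t_0]$. We say that a solution \emph{performs} a singular cycle on a time interval ending at a passage if three conditions hold, each up to an error $o(1)$. The interval has the duration of the cycle, the solution stays on the cycle, and $y$ follows the time course of the height along the cycle. A solution performs a history if, starting at $t=0$, it performs its cycles one after the other.

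The next lemma describes the motion between two visits to the tube. It is proved in appendix~\ref{app:relax}.

\begin{lemma}\label{lem:relax}
Suppose that the solution has stayed in $\mathcal B$, and that $(X,Y)$ is within $o(1)$ of one of the points
\[
(x_-,\xi)\ \text{with}\ \xi\in[0,\xi_0],\qquad(x_M/2,\,0),\qquad(x_h/2,\,F(x_h))\ \text{with}\ h\in[h_0,H].
\]
Then it performs the rest of $L_\xi$, $L$ or $s_h$ respectively. Before the final passage, $X$ vanishes exactly once. This happens with $X'>0$, during a jump to $S_+$ of duration $o(1)$.
\end{lemma}

After a passage $t_0$, let $\tau$ be the first time at which $|w|=\eps^3$, or $\tau=t_0+2H$ if there is no earlier such time. On $[t_0-2r,\tau]$ we have $X'=v_0(X)+O(\eps)\le-c$, and $X$ stays in $\mathcal I$. In particular, $F'(X)$ is comparable to $t_0-t$ there.

\begin{lemma}\label{lem:exit}
We have $\tau>t_0+\sqrt\eps$. If $|w(\tau)|=\eps^3$, then $w(\tau)w'(\tau)>0$. Moreover:
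\begin{enumerate}
\item[(i)] if $w(\tau)=-\eps^3$ and $\tau=t_0+o(1)$, the solution performs $L$ after $t_0$;
\item[(ii)] if $w(\tau)=\eps^3$ and $h:=\tau-t_0\in[h_0,H]$, the solution performs $s_h$ after $t_0$.
\end{enumerate}
In both cases $X<0$ from $t_0$ until the solution reaches the situation of Lemma~\ref{lem:relax}.
\end{lemma}

\begin{proof}
For $t_0\le t\le\min(\tau,t_0+\sqrt\eps)$ we have $\Lambda=O(\sqrt\eps)$, so \eqref{eq:w} gives $w=O(\eps^{7/2})$. Thus $\tau>t_0+\sqrt\eps$ and $X(\tau)\le-c\sqrt\eps$. At any point with $x_M/2\le X\le-c\sqrt\eps$ and $|w|\ge\eps^3$, the forcing $f=O(\eps^4)$ is negligible, and
\begin{equation}\label{eq:grow}
\frac{w'}{w}\ge\frac{c\,|X|}{\eps}.
\end{equation}
This proves the sign of $w'(\tau)$.

In case (i), $X'\le-c$ as long as $w<0$, so \eqref{eq:grow} continues to hold until $X=x_M/2$. If this has not happened after a time $O(\sqrt\eps\log(1/\eps))$, then $w\le-\sqrt\eps$ and $X'\le-\eps^{-1/2}$ from then on. So $X$ reaches $x_M/2$ at time $t_0+o(1)$. As $Y'$ is bounded, $Y=o(1)$ at that time, and Lemma~\ref{lem:relax} applies.

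In case (ii), $(X,Y)=(x_h,F(x_h))+o(1)$ at time $\tau$, and $X'\ge-C$ as long as $w>0$. While $X\le x_h/2$, estimate \eqref{eq:grow} makes $w$ grow at a rate at least $c/\eps$. After a time $O(\eps\log(1/\eps))$ we have $w\ge\sqrt\eps$, and hence $X'\ge\frac12\eps^{-1/2}$. So $X$ reaches $x_h/2$ at time $\tau+o(1)$, with $Y=F(x_h)+o(1)$. Lemma~\ref{lem:relax} applies again.
\end{proof}

We can now show that the side of the exit is decided by the memory.

\begin{prop}\label{prop:decide}
Suppose that a solution with $y(0)=\xi$ has performed a history $\eta$ ending at the passage $t_0$, and that all small cycles of $\eta$ have sizes in $[h_0,H]$.
\begin{enumerate}
\item[(i)] If $\Phi(\eta)\ge\varphi+m$, then $w(\tau)=\eps^3$ and $\tau=t_0+o(1)$.
\item[(ii)] If $\Phi(\eta)\le\varphi-m$, then $w(\tau)=-\eps^3$ and $\tau=t_0+o(1)$. The solution then performs $L$.
\end{enumerate}
\end{prop}

\begin{proof}
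Fix $\Sigma>r$. The last $\Sigma$ time units meet a bounded number of cycles, and histories are uniformly Lipschitz. Therefore $y(t_0-\sigma)=\eta(\sigma)+o(1)$ for $0\le\sigma\le\Sigma$. The range $\sigma>\Sigma$ contributes $O(1/\Sigma)$ to $M[y]$ and to $\Phi(\eta)$. Since $\Sigma$ is arbitrary and $\eta=\lambda$ on $[0,r]$,
\[
M[y](t_0)=\Phi(\eta)-\int_0^r\frac{\lambda(\sigma)}{\sigma^2}\,d\sigma-\frac{\lambda(r)}r+o(1).
\]
By \eqref{eq:holder2}, $M[y](t)-M[y](t_0)=O(|t-t_0|^{1/2})$ for $|t-t_0|\le r$. Combining this with \eqref{eq:window} and \eqref{eq:f}, we find a constant $\gamma\in(0,r)$ such that
\[
\Big|\frac{f(t)}\delta-\big(\Phi(\eta)-\varphi\big)\Big|\le\frac m2
\qquad\text{for }t_0-\gamma\le t\le\min(\tau,t_0+\gamma).
\]
In case (i), $f\ge m\delta/2$ on this interval. The function $\Theta(t)=\eps^{-1}\int_{t_0}^t\Lambda$ satisfies
\[
-C-C\frac{(t-t_0)^2}\eps\le \Theta(t)\le C-c\frac{(t-t_0)^2}\eps,
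\]
and $(we^\Theta)'=fe^\Theta$. For $t_0\le t\le\min(\tau,t_0+\gamma)$, we integrate from $t_0-\gamma$ and use $\delta\ge\eps^N$:
\[
w(t)e^{\Theta(t)}\ge-Ce^{-c\gamma^2/\eps}+c\,\delta\sqrt\eps\ge\eps^{N+1}.
\]
So $w(t)\ge c\,\eps^{N+1}e^{c(t-t_0)^2/\eps}$. As $w\le\eps^3$ up to time $\tau$, it follows that $\tau-t_0=O(\sqrt{\eps\log(1/\eps)})$ and $w(\tau)=\eps^3$. Case (ii) follows in the same way with $-w$ in place of $w$, and from Lemma~\ref{lem:exit}(i).
\end{proof}

\subsection{Chaotic canard explosion}

\begin{theorem}\label{thm:main}
Assume \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}}, and let $K\ge2$ and $N\ge6$ be integers. There is $\eps_0>0$ such that the following holds whenever
\[
0<\eps<\eps_0,\qquad\eps^N\le1-\alpha\le\eps^6,\qquad|a-a_*|\le m(1-\alpha)/4 .
\]
For every sequence $k_1,k_2,\dots$ in $\{1,\dots,K\}$ there is $\xi\in[0,\xi_0]$ such that the solution of \eqref{eq:main} with initial value $(x_-,\xi)$ is bounded and performs the infinite word
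\[
L_\xi L^{n_0-1}\;s\,L^{k_1}\;s\,L^{k_2}\;s\,L^{k_3}\cdots,
\]
where each $s$ is a small cycle with size in $[h_0,H]$.
\end{theorem}

\begin{proof}
We construct nested compact intervals $J_0\supset J_1\supset\cdots$ with two properties.
\begin{enumerate}
\item[(a)] For $\xi\in J_j$ the solution performs a history $\eta(\xi)$ of the form
\[
L_\xi L^{n_0-1}sL^{k_1}\cdots sL^{k_j},
\]
with sizes in $[h_0,H]$ that depend continuously on $\xi$.
\item[(b)] On $J_j$ we have $|\Phi(\eta(\xi))-\varphi|\le m$. The values $\varphi+m$ and $\varphi-m$ are taken at the two endpoints.
\end{enumerate}
Any point in the intersection of these intervals then proves the theorem.

Let $J_0$ be the set of $\xi\in[0,\xi_0]$ with $|\Phi(\eta_{n_0}(\xi))-\varphi|\le m$. By monotonicity in $\xi$ and \eqref{eq:m}, it is an interval satisfying (b). For $\xi\in J_0$ and $i<n_0$, Lemma~\ref{lem:memory}(i) and \eqref{eq:gap} give
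\[
\Phi(\eta_i(\xi))\le\varphi+m-\Delta\le\varphi-m .
\]
The solution performs $L_\xi$ by Lemma~\ref{lem:relax}, and then $L^{n_0-1}$ by Proposition~\ref{prop:decide}(ii). This is (a).

Suppose that $J_j$ has been constructed, and let $t_0(\xi)$ be the final passage of $\eta(\xi)$. By Lemmas~\ref{lem:relax} and~\ref{lem:exit}, all zeros of $X$ up to $t_0$ are simple, and their number is the same for all $\xi\in J_j$. Hence $t_0$ is continuous on $J_j$. Exits from the tube are transversal by Lemma~\ref{lem:exit}, so $h(\xi):=\tau-t_0$ and $w(\tau)$ are continuous as well.

By (b) and Proposition~\ref{prop:decide}, one endpoint of $J_j$ has $w(\tau)=\eps^3$ and $h<h_0$, and the other has $w(\tau)=-\eps^3$. Wherever $h<2H$, the value $w(\tau)$ is $\pm\eps^3$. Therefore, as $\xi$ moves from the first endpoint to the second, $h$ must reach $2H$, and $w(\tau)=\eps^3$ until it does. We obtain a subinterval $J'$ on which $w(\tau)=\eps^3$ and $h\in[h_0,H]$, with $h=h_0$ at one end and $h=H$ at the other. By Lemma~\ref{lem:exit}(ii), the solutions with $\xi\in J'$ perform $s_{h(\xi)}$.

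Let $k=k_{j+1}$, and consider the continuous functions
\[
\Psi_i(\xi)=\Phi\big(\eta(\xi)\,s_{h(\xi)}L^i\big),\qquad\xi\in J',\quad0\le i\le k .
\]
By Lemma~\ref{lem:memory}(i), $\Psi_1<\dots<\Psi_k$. At the end of $J'$ where $h=h_0$, Lemma~\ref{lem:memory}(iii) and \eqref{eq:gap} give
\[
\Psi_k\ge\Psi_1\ge\Phi(\eta)+\Delta-C_0h_0\ge\varphi-m+\Delta/2\ge\varphi+m .
\]
At the end where $h=H$, Lemma~\ref{lem:memory}(ii) gives
\[
\Psi_k\le\Phi_*-c_0H/K^2\le\varphi-\mu\le\varphi-m .
\]
So there is a subinterval $J_{j+1}\subset J'$ on which $|\Psi_k-\varphi|\le m$, with the values $\varphi\pm m$ at its endpoints.

On $J_{j+1}$, Lemma~\ref{lem:memory}(iv) gives $\Psi_0\le\varphi+m-h_0\le\varphi-m$. For $1\le i<k$, \eqref{eq:gap} gives $\Psi_i\le\varphi+m-\Delta\le\varphi-m$. Applying Proposition~\ref{prop:decide}(ii) $k$ times, we see that the small cycle is followed by $L^k$. Thus $J_{j+1}$ satisfies (a) and (b).
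\end{proof}

Different itineraries give solutions that separate by a fixed amount. This is the precise sense in which the system is chaotic.

\begin{prop}\label{prop:entropy}
Under the assumptions of Theorem~\ref{thm:main}, and after decreasing $\eps_0$, there are constants $d,t_*>0$, independent of $\eps$, with the following properties.
\begin{enumerate}
\item[(i)] \textup{(Positive entropy.)} For every $t>t_*$, at least $K^{(t-t_*)/(KT+K+1)}$ of the solutions given by the theorem are pairwise at distance more than $d$ in $C([0,t],\R^2)$.
\item[(ii)] If the sequence $(k_j)$ is not eventually periodic, the corresponding solution $z=(x,y)$ is not asymptotically periodic: for no $\theta>0$ does $z(t+\theta)-z(t)$ tend to $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $d<y_M/4$ so small that the jump to $S_+$ in $L$, and in each $s_h$ with $h\in[h_0,H]$, crosses the strip $|x|\le4d$. In each cycle performed by a solution, $x$ rises from $-3d$ to $3d$ in a time $o(1)$. This occurs at height $y_M+o(1)$ in a large cycle, and at height at most $y_M/2+o(1)$ in a small one. Successive rises are at least $h_0/2$ apart in time, and $X$ has no other upward crossing of $0$.

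Suppose that two solutions stay within distance $d$ on some time interval. During each rise of one of them, the function $X$ of the other crosses $0$ upwards, at a height that differs by at most $d+o(1)$. The rises of the two solutions therefore correspond one to one, and corresponding cycles are of the same kind. So the two solutions have the same sequence of cycles on that interval, except possibly near its ends.

Each block $sL^k$ lasts at most $KT+K+1$, which gives (i). Comparing $z$ with $z(\cdot+\theta)$ for large times gives (ii).
\end{proof}

\section{Application to the fractional FitzHugh--Nagumo system}\label{sec:fhn}

We turn to the model studied in~\cite{alc},
\begin{equation}\label{eq:fhn}
D^\alpha V=V-\frac{V^3}3-W+I,\qquad D^\alpha W=\eps\,(V+c-bW).
\end{equation}
Here $V$ is the membrane potential, $W$ is a recovery variable and $I$ is a constant input. The usual choice is $b=0.8$, and $b=0$ gives the fractional van der Pol system.

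\subsection{Critical manifold and slow flow}

Put $x=V-1$ and $y=I-W+\frac23$, and take $\eps^{1/\alpha}t$ as the new time. The Caputo derivative of a constant is zero, so \eqref{eq:fhn} becomes \eqref{eq:main} with
\[
F(x)=x^2+\frac{x^3}3,\qquad G(x,y)=x+by,\qquad a=b\Big(I+\frac23\Big)-1-c .
\]
Since $F'(x)=x(x+2)$, hypothesis \textbf{(H1)} holds with $x_M=-2$. Moreover $G_x=1$ and
\[
x\,G(x,F(x))=x^2\Big(1+b\Big(x+\frac{x^2}3\Big)\Big).
\]
The minimum of $x+x^2/3$ is $-3/4$, so \textbf{(H2)} holds for $0\le b<4/3$.

\subsection{Mixed-mode oscillations and chaos}

\begin{theorem}\label{thm:fhn}
Let $0\le b<4/3$, $I\in\R$ and $K\ge2$. For every $\alpha<1$ sufficiently close to $1$, there is a nonempty open set of parameters $(\eps,c)$ for which \eqref{eq:fhn} is chaotic in the following sense. Every sequence $k_1,k_2,\dots$ in $\{1,\dots,K\}$ is realized by a bounded solution which, after a fixed number of relaxation oscillations, makes one small oscillation, then $k_1$ relaxation oscillations, one small oscillation, $k_2$ relaxation oscillations, and so on. These solutions have positive entropy in the sense of Proposition~\ref{prop:entropy}, and uncountably many of them are not asymptotically periodic.
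\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:entropy} with $N=7$. For $\alpha$ close to $1$, every $\eps$ with $(1-\alpha)^{1/6}<\eps<(1-\alpha)^{1/7}$ is less than $\eps_0$. The number $a_*$ depends continuously on $\eps$. So the condition $|a-a_*|<m(1-\alpha)/4$ defines a nonempty open set of pairs $(\eps,c)$.
\end{proof}

For the van der Pol system we have $v_0(x)=-1/(x+2)$, $T=3$ and $a_*=-\eps/8+O(\eps^2)$. To this order, the chaotic window sits at the position of the classical canard explosion. Its width is at least a constant times $1-\alpha$, and is therefore not exponentially small.

\section{Discussion}

We have shown that two variables suffice for chaos in autonomous fractional equations, at every order sufficiently close to one and in a standard neuron model. One variable does not suffice~\cite{feng}. The mechanism needs nothing beyond \textbf{(H1)} and \textbf{(H2)}. For $\alpha=1$, the contraction along $S_+$ erases the past up to exponentially small terms. For $\alpha<1$ the past leaves a trace of size $1-\alpha$, and the repelling branch amplifies this trace to order one.

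Our theorems are asymptotic, and they do not cover the particular numerical parameter values of~\cite{alc}. They produce uncountably many chaotic solutions, but do not show that these solutions attract an open set of initial values. It also remains to understand the canard explosion for a fixed order $\alpha<1$ as $\eps\to0$. In that limit the memory already changes the reduced flow at leading order, and the reduction of Lemma~\ref{lem:ode} is no longer a small perturbation.

\appendix

\section{The formal canard}\label{app:formal}

This is the classical canard expansion~\cite{benoit,zvonkin}. Substitute $v=\sum_{j=0}^N\eps^jv_j$ and $a^\eps=\sum_{j=1}^N\eps^ja_j$ in
\[
(F'+\eps v')\,v=a^\eps-G(x,F+\eps v).
\]
The terms of order zero give $F'v_0=-G(x,F)$, which is the definition of $v_0$. The terms of order $j\ge1$ give $F'v_j=a_j-g_j$, where $g_j$ is a smooth function on $\mathcal I$ determined by $v_0,\dots,v_{j-1}$. The only zero of $F'$ in $\mathcal I$ is the simple zero at $0$. Taking $a_j=g_j(0)$ therefore makes $v_j$ smooth. Taylor's formula then gives \eqref{eq:formal}.

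\section{The relaxation phases}\label{app:relax}

We prove Lemma~\ref{lem:relax}. The first two steps are the usual arguments for relaxation oscillations~\cite{mishchenko}, which tolerate a small forcing. By Lemma~\ref{lem:ode}, as long as the solution stays in $\mathcal B$,
\[
\eps X'=Y-F(X)+o(1),\qquad Y'=-G(X,Y)+o(1).
\]
The steps below keep it within $o(1)$ of a singular cycle, and hence in $\mathcal B$.

\emph{Attracting branches.} Let $x=\psi(y)$ be a compact part of $S_-$ or $S_+$, and consider a compact part of its basin for the horizontal fast flow. Each starting point in the lemma lies in such a set. Fix $\vartheta>0$. Where $|X-\psi(Y)|\ge\vartheta$, the velocity $X'$ points towards the branch and has modulus at least $c(\vartheta)/\eps$, while $\psi(Y)$ has bounded derivative. So $X$ moves monotonically into the $\vartheta$-neighborhood of the branch in a time $O(\eps/c(\vartheta))$, and it stays there while $Y$ remains in the range considered. In that neighborhood,
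\[
Y'=-G(\psi(Y),Y)+O(\vartheta)+o(1).
\]
Since $\vartheta$ is arbitrary, Gronwall's inequality shows that $Y$ follows the reduced flow up to $o(1)$.

\emph{The upper fold.} By \textbf{(H2)}, $-G\ge c>0$ near $(x_M,y_M)$. Choose $x_2>x_M$ in this neighborhood, and let $\vartheta$ be small. When $Y$ reaches $y_M-\vartheta$ we have $X=x_M+O(\sqrt\vartheta)$. From then on $X\ge x_M-C\sqrt\vartheta$, since $X'>0$ further to the left, and $Y'\ge c/2$ while $X\le x_2$ and $Y\le y_M+2\vartheta$. Within a time $O(\vartheta)$, either $X=x_2$ or $Y=y_M+\vartheta$. In the second case $\eps X'\ge\vartheta/2$ until $X=x_2$. In both cases the solution reaches $X=x_2$ with $Y=y_M+O(\vartheta)$, which is a point in the basin of $S_+$. The first step applies again.

In all cases the jump to $S_+$ takes a time $o(1)$, at a height bounded below by a positive constant. It contains the only zero of $X$ so far, and at that zero $\eps X'=Y+o(1)>0$.

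\emph{Entry into the tube.} After landing on $S_+$, the solution satisfies $X\in\mathcal I$ and $X\ge c$ for a fixed positive time. There $\Lambda\ge c$, so \eqref{eq:w} brings $w$ down to $O(\delta/\eps)$ within a time $O(\eps\log(1/\eps))$. From then on $\Lambda\ge-C\eps$ as long as $X\ge0$. Hence \eqref{eq:w} gives $w=O(\eps^4)$ and $X'=v_0(X)+O(\eps)$ until $X=0$. The reduced descent lasts at least $h_0/2>2r$, so the time at which $X$ reaches $0$ is a passage. This completes the proof.

\end{document}
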